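\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\umdimm}{\overline{\mathrm{mdim}}_{\mathrm{M}}}
\newcommand{\lmdimm}{\underline{\mathrm{mdim}}_{\mathrm{M}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Gradient flows and conditional metric mean dimension]
{Application of gradient flows to conditional metric mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

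\begin{document}

\begin{abstract}
Shi and Tsukamoto proved that an equivariant map must have large fibers when its domain contains large cubes and its target has small mean dimension.
They deduced this from the waist inequality of Gromov and Klartag.
We give a short self-contained proof, with the optimal constant.
If all fibers were small, a family of gradient flows would deform the identity map of a torus to a map whose Jacobian determinant is everywhere less than one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conditional metric mean dimension}

A continuous map from a sphere to a Euclidean space of lower dimension always has a large fiber.
This is Gromov's waist inequality \cite{Gromov03}, which Klartag \cite{Klartag} extended to convex bodies.
Shi and Tsukamoto \cite{ST} used Klartag's theorem to find large fibers of maps between dynamical systems.
Our aim is to prove their theorem by calculus alone.
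We begin with the definitions.

A \textbf{dynamical system} $(X,T)$ is a nonempty compact metrizable space with a homeomorphism.
Given a metric $d$ on $X$, put $d_N(x,x')=\max_{0\le i<N}d(T^ix,T^ix')$.
For $E\subset X$, let $\#(E,d,\varepsilon)$ be the least number of sets of diameter less than $\varepsilon$ that cover $E$.
Requiring these sets to be open does not change the number.
Let $\widim_\varepsilon(X,d)$ be the least dimension of a finite simplicial complex that receives a continuous map from $X$ whose fibers have diameter less than $\varepsilon$.
The \textbf{mean dimension} \cite{Gromov99} is
\[ \mdim(X,T)=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac{\widim_\varepsilon(X,d_N)}{N}. \]

Let $f:(X,T)\to(Y,S)$ be an equivariant continuous map, so $f\circ T=S\circ f$. Set
\[ P_L(\varepsilon)=\max_{y\in Y}\#\left(f^{-1}(y),d_L,\varepsilon\right),\qquad
   h(\varepsilon)=\lim_{L\to\infty}\frac{\log P_L(\varepsilon)}{L}. \]
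The limits in $N$ and $L$ exist by subadditivity.
The \textbf{topological conditional entropy} and the \textbf{lower conditional metric mean dimension} \cite{Liang} of $f$ are
\[ \htop(f,T)=\lim_{\varepsilon\to0}h(\varepsilon),\qquad
   \lmdimm(f,T,d)=\liminf_{\varepsilon\to0}\frac{h(\varepsilon)}{\log(1/\varepsilon)}. \]
If the second is positive, the first is infinite.
When $Y$ is a point, the second is the \textbf{lower metric mean dimension} $\lmdimm(X,T,d)$ of \cite{LW}.
Using $\limsup$ instead gives $\umdimm(X,T,d)$.

The basic example is the \textbf{full-shift} $\left(([0,1]^a)^{\ZZ},\sigma\right)$ with the metric
\[ D(x,x')=\sum_{i\in\ZZ}2^{-|i|}\norm{x_i-x'_i}_\infty. \]

\subsection{Main theorem}

\begin{theorem}\label{thm: main}
Let $(X,T)$ be a dynamical system with a metric $d$, and let $s\ge0$.
Assume that there are natural numbers $N_k\to\infty$ and $M_k$ with $M_k/N_k\to s$, and continuous maps $\psi_k:[0,1]^{M_k}\to X$, such that
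\begin{equation}\label{eq: cubes}
 \norm{x-x'}_\infty\le d_{N_k}\left(\psi_k(x),\psi_k(x')\right)\qquad\left(x,x'\in[0,1]^{M_k}\right).
\end{equation}
Then the following hold.
\begin{enumerate}
\item $\mdim(X,T)\ge s$.
\item For every natural number $b$, every equivariant continuous map $f:(X,T)\to\left(([0,1]^b)^{\ZZ},\sigma\right)$ satisfies $\lmdimm(f,T,d)\ge s-b$.
\item Every equivariant continuous map $f$ from $(X,T)$ to a dynamical system $(Y,S)$ satisfies
\[ \lmdimm(f,T,d)\ge s-\mdim(Y,S). \]
\end{enumerate}
\end{theorem}

This is the main theorem of Shi and Tsukamoto \cite[Theorem 4.1]{ST}, except that their bound in (3) is the weaker $s-2\mdim(Y,S)$.
The next two corollaries contain their applications \cite[Theorems 1.1--1.3, 1.5, 1.8 and Proposition 1.10]{ST}.

\begin{corollary}\label{cor: full shift}
Every equivariant continuous map $f:\left(([0,1]^a)^{\ZZ},\sigma\right)\to(Y,S)$ satisfies $\lmdimm(f,\sigma,D)\ge a-\mdim(Y,S)$.
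The same bound holds for maps from the product of the full-shift with any dynamical system, equipped with the sum of the two metrics.
\end{corollary}

\begin{corollary}\label{cor: minimal}
Let $a$ be a natural number and $0\le s<a$.
There is a minimal subsystem $X\subset([0,1]^a)^{\ZZ}$ with
\[ \mdim(X,\sigma)=\lmdimm(X,\sigma,D)=\umdimm(X,\sigma,D)=s \]
such that $\lmdimm(f,\sigma,D)\ge s-b$ for every natural number $b$ and every equivariant continuous map $f:X\to([0,1]^b)^{\ZZ}$.
\end{corollary}

\subsection{Earlier proofs and the present method}

The statements above are known, and our contribution is the proof.
The argument of \cite{ST} rests on \cite[Theorem 5.7]{Klartag}.
Behind that theorem lie Gromov's convex partitions, produced by a Borsuk--Ulam type theorem, and estimates for log-concave measures.
Tsukamoto \cite{T} removed the factor $2$ for full-shifts, again using Klartag's inequality.

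The closest work is by Huo, Ouyang, Shi and Tsukamoto \cite{HOST}.
They proved $\mdim(X,T)\le\mdim(Y,S)+\lmdimm(f,T,d)$ for all systems, which together with (1) implies (3).
They replace $f$ by a polyhedral model and apply a new waist inequality.
It is based on an avoidance statement, proved by Morse theory on spheres, and on an approximation step, which uses the Freudenthal suspension theorem and can be bypassed at the cost of worse constants.
We do not reprove their general inequality.

We need only Proposition \ref{prop: waist} below: in an open cover of the cube with small multiplicity, some member has a large covering number.
Karasev \cite{Karasev} and Matdinov \cite{Matdinov} proved statements of this type for colorings of the cube.
However, Karasev's constant involves the factorial of the multiplicity, and the dynamical application can afford only an exponential loss.

Our proof attaches a potential to each member of the cover and averages these potentials by a partition of unity.
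Each point $x$ thus receives its own potential $u_x$, and we move $x$ along the gradient of $u_x$.
If all members are small, the flow of $u_x$ contracts volume along this trajectory.
If the multiplicity is $m+1$, the dependence of $u_x$ on $x$ changes the Jacobian matrix only by a matrix of rank at most $m$, and this cannot offset the contraction.
No convex partitions, Borsuk--Ulam theorem, Morse theory or homotopy groups are needed.
The only input from algebraic topology is that a map homotopic to the identity has degree one.

Two ingredients are borrowed.
The idea of shrinking a cycle by a gradient flow, under a trace condition on the Hessian, appears in Connell--McReynolds--Wang \cite{CMW}, who build on Besson--Courtois--Gallot \cite{BCG} and Kapovich \cite{Kapovich}.
Our Hessian estimate is a periodic form of the classical superharmonicity of Riesz kernels.
It leads to a bound of the same shape as the one in \cite{HOST}, including the loss of $2$ in the exponent, and we claim no novelty for this computation.

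\subsection{Organization of the paper}

Section \ref{sec: waist} contains the gradient flow argument.
Section \ref{sec: preliminary} turns an equivariant map into an open cover.
These are combined in \S\ref{sec: main} to give Theorem \ref{thm: main} and Corollary \ref{cor: full shift}.
Section \ref{sec: minimal} is needed only for Corollary \ref{cor: minimal}.

\section{Waist inequality for open covers}\label{sec: waist}

The \textbf{multiplicity} of a cover is the largest number of its members that share a point.

\begin{proposition}\label{prop: waist}
Let $n,m\ge0$ be integers and $p>0$ a real number with
\[ \beta:=n-m-2p-2>0. \]
Let $\{U_j\}$ be a finite open cover of $[0,1]^n$ of multiplicity at most $m+1$.
Then for every $\varepsilon>0$
\[ 2^n\max_j\#\left(U_j,\norm{\cdot}_\infty,\varepsilon\right)\ge\left(\frac{\beta}{\pi^2n\varepsilon^2}\right)^p. \]
\end{proposition}

Fix these parameters. On the torus $\TT^n=\mathbb{R}^n/2\pi\ZZ^n$ define smooth positive functions
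\[ r(z)=\frac{\pi^2n\varepsilon^2}{2}+\sum_{i=1}^n(1-\cos z_i),\qquad
   g=\left(\frac{\beta}{r}\right)^p,\qquad \lambda=\frac{pg}{r}. \]
We write $\nabla^2$ for the Hessian matrix and $\Delta$ for its trace.

\begin{lemma}\label{lem: kernel}
We have $\nabla^2g\ge-\lambda I$ as quadratic forms, and $\Delta g+m\lambda\le1-g$.
\end{lemma}

\begin{proof}
Differentiating $\nabla g=-\lambda\nabla r$ gives
\[ \nabla^2g=\lambda\left(\frac{p+1}{r}\,\nabla r\,(\nabla r)^{\top}-\mathrm{diag}(\cos z_1,\dots,\cos z_n)\right)\ge-\lambda I. \]
We have $|\nabla r|^2=\sum\sin^2z_i\le2r$ and $\sum\cos z_i\ge n-r$. Hence, with $w=\beta/r$,
\[ \Delta g+m\lambda\le\lambda(r-\beta)=pw^p-pw^{p+1}\le1-w^p=1-g. \]
The last inequality is the weighted AM--GM inequality $(p+1)w^p\le pw^{p+1}+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: waist}]
Let $Q$ be the left-hand side and $G$ the right-hand side. Suppose that $c:=G-Q>0$.

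\smallskip\noindent\textit{Step 1: The potentials.}
Fold the torus onto the cube by $\tau(z)=(|z_1|,\dots,|z_n|)/\pi$ for $z\in[-\pi,\pi]^n$.
Choose a smallest $\varepsilon$-dense subset of $(U_j,\norm{\cdot}_\infty)$, and let $A_j\subset\TT^n$ be its preimage under $\tau$.
Then $|A_j|\le Q$.
For each $x\in\tau^{-1}(U_j)$, matching signs gives $\xi\in A_j$ with $|x_i-\xi_i|\le\pi\varepsilon$ for all $i$.
Since $1-\cos t\le t^2/2$, this $\xi$ satisfies $g(x-\xi)\ge G$.

Take a smooth partition of unity $\{\varphi_j\}$ on $\TT^n$ with $\operatorname{supp}\varphi_j\subset\tau^{-1}(U_j)$.
For $x,z\in\TT^n$ set
\[ u_x(z)=\sum_j\varphi_j(x)\sum_{\xi\in A_j}g(z-\xi),\qquad
   \Lambda_x(z)=\sum_j\varphi_j(x)\sum_{\xi\in A_j}\lambda(z-\xi). \]
The choice of $A_j$ and Lemma \ref{lem: kernel} give, with derivatives taken in $z$,
\begin{equation}\label{eq: potential}
 u_x(x)\ge G,\qquad \nabla^2u_x\ge-\Lambda_xI,\qquad \Delta u_x+m\Lambda_x\le Q-u_x.
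\end{equation}

\smallskip\noindent\textit{Step 2: The flow.}
Define $F_t:\TT^n\to\TT^n$ by
\begin{equation}\label{eq: flow}
 \frac{d}{dt}F_t(x)=(\nabla u_x)\left(F_t(x)\right),\qquad F_0(x)=x.
\end{equation}
Since $(x,z)\mapsto(0,\nabla u_x(z))$ is a smooth vector field on $\TT^n\times\TT^n$, the solution exists for all $t\ge0$ and is smooth in $(t,x)$.
So $F_t$ is homotopic to the identity, and
\begin{equation}\label{eq: degree}
 \int_{\TT^n}\det F_t'(x)\,dx=\mathrm{vol}(\TT^n),
\end{equation}
where $F_t'(x)$ is the Jacobian matrix.

Fix $x$, and let $H(t)$ and $\Lambda(t)$ be the values of $\nabla^2u_x$ and $\Lambda_x$ at $F_t(x)$.
The function $u_x$ is nondecreasing along its own gradient flow, so $u_x(F_t(x))\ge G$.
By \eqref{eq: potential},
\begin{equation}\label{eq: H}
 H\ge-\Lambda I,\qquad \tr H\le-c-m\Lambda\qquad(t\ge0).
\end{equation}

\smallskip\noindent\textit{Step 3: The Jacobian.}
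Differentiating \eqref{eq: flow} in $x$ shows that $J(t)=F_t'(x)$ solves
\[ \dot J=HJ+B,\quad J(0)=I,\qquad
   B(t)=\sum_j\sum_{\xi\in A_j}\nabla g\left(F_t(x)-\xi\right)\nabla\varphi_j(x)^{\top}. \]
The operator norm of $B$ is bounded by a constant $C$ independent of $t$ and $x$.
At most $m+1$ of the vectors $\nabla\varphi_j(x)$ are nonzero, and their sum is zero.
Hence they are all orthogonal to some subspace $E\subset\mathbb{R}^n$ of dimension $n-m$, and $B(t)$ vanishes on $E$ for every $t$.

Let $\Phi$ solve $\dot\Phi=H\Phi$, $\Phi(0)=I$. Variation of constants gives
\[ J=\Phi\,(I+R),\qquad R(t)=\int_0^t\Phi(t')^{-1}B(t')\,dt'. \]
Put $\ell(t)=\int_0^t\Lambda(t')\,dt'$, which is nonnegative and increasing.
By Liouville's formula and \eqref{eq: H},
\[ \det\Phi(t)=\exp\left(\int_0^t\tr H(t')\,dt'\right)\le e^{-ct-m\ell(t)}. \]
Also by \eqref{eq: H}, every $v\in\mathbb{R}^n$ satisfies $\frac{d}{dt}|\Phi v|^2\ge-2\Lambda|\Phi v|^2$.
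Thus $\norm{\Phi(t)^{-1}}\le e^{\ell(t)}$, and therefore $\norm{I+R(t)}\le(1+Ct)e^{\ell(t)}$.
But $I+R(t)$ is the identity on $E$.
Hadamard's inequality, in an orthonormal basis extending one of $E$, gives
\[ |\det(I+R(t))|\le(1+Ct)^me^{m\ell(t)}. \]
Multiplying the two determinant estimates, we obtain
\[ |\det F_t'(x)|\le(1+Ct)^me^{-ct}\qquad(x\in\TT^n,\ t\ge0). \]
For large $t$ this contradicts \eqref{eq: degree}.
\end{proof}

\section{A preliminary on equivariant maps}\label{sec: preliminary}

Let $f:(X,T)\to(Y,S)$ be an equivariant continuous map, and let $d$ and $d'$ be metrics on $X$ and $Y$.
The following compactness argument is standard, and versions of it occur in both \cite{ST} and \cite{HOST}.

\begin{lemma}\label{lem: cover}
Let $\varepsilon>0$, $L\in\mathbb{N}$ and $\mu>\mdim(Y,S)$.
For all large $N$, the space $X$ has a finite open cover of multiplicity at most $\lfloor\mu N\rfloor+1$ whose members $U$ satisfy
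\[ \#(U,d_N,\varepsilon)\le P_L(\varepsilon)^{\lceil N/L\rceil}. \]
\end{lemma}

\begin{proof}
Each fiber $f^{-1}(y)$ is covered by at most $P_L(\varepsilon)$ open sets of $d_L$-diameter less than $\varepsilon$.
By compactness, these sets also cover $f^{-1}(V_y)$ for some open neighborhood $V_y$ of $y$.
Let $\delta$ be a Lebesgue number of $\{V_y\}$ with respect to $d'$.

For large $N$ we have $\widim_\delta(Y,d'_N)\le\lfloor\mu N\rfloor$.
Take a map to a simplicial complex that witnesses this, and pull back the open stars of the vertices of a fine subdivision.
We get a finite open cover of $Y$, of multiplicity at most $\lfloor\mu N\rfloor+1$, by sets $W$ of $d'_N$-diameter less than $\delta$.
We use the sets $U=f^{-1}(W)$.

For $0\le i<\lceil N/L\rceil$, the set $S^{iL}W$ lies in some $V_y$.
So $T^{iL}U$ is covered by at most $P_L(\varepsilon)$ sets of $d_L$-diameter less than $\varepsilon$.
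Pull these covers back by $T^{iL}$ and take their common refinement.
It covers $U$ by at most $P_L(\varepsilon)^{\lceil N/L\rceil}$ sets of $d_N$-diameter less than $\varepsilon$.
\end{proof}

\section{Proof of the main theorem}\label{sec: main}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We prove (3) first, since (1) and (2) are special cases of it.

(3) We may assume $\mdim(Y,S)<s$.
Take any $q$ with $0<q<s-\mdim(Y,S)$, and then $\mu$ with $\mdim(Y,S)<\mu<s-q$.
Fix $\varepsilon>0$ and $L\in\mathbb{N}$.
For large $k$, take the cover of Lemma \ref{lem: cover} with $N=N_k$ and pull it back by $\psi_k$.
By \eqref{eq: cubes},
\[ \#\left(\psi_k^{-1}(U),\norm{\cdot}_\infty,\varepsilon\right)\le\#(U,d_{N_k},\varepsilon). \]
Put $n=M_k$, $m=\lfloor\mu N_k\rfloor$ and $p=qN_k/2$.
As $k\to\infty$, the ratio $\beta/n$ tends to $\kappa:=(s-\mu-q)/s>0$.
So Proposition \ref{prop: waist} applies for large $k$, and gives
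\[ 2^{M_k}P_L(\varepsilon)^{\lceil N_k/L\rceil}\ge\left(\frac{\kappa+o(1)}{\pi^2\varepsilon^2}\right)^{qN_k/2}. \]
Take logarithms, divide by $N_k$ and let $k\to\infty$:
\[ \frac{\log P_L(\varepsilon)}{L}\ge q\log\frac1\varepsilon+\frac q2\log\frac{\kappa}{\pi^2}-s\log2. \]
The last two terms depend on neither $L$ nor $\varepsilon$.
Hence $\lmdimm(f,T,d)\ge q$, which proves (3).

(1) Apply (3) to the identity map of $X$. Here $P_L(\varepsilon)=1$, so $0\ge s-\mdim(X,T)$.

(2) By (3), it suffices to see that $\mdim\left(([0,1]^b)^{\ZZ},\sigma\right)\le b$.
If $\sum_{|i|>l}2^{-|i|}<\varepsilon$, then restriction to the coordinates in $[-l,N+l)$ has fibers of $D_N$-diameter less than $\varepsilon$.
Its target is a cube of dimension $b(N+2l)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: full shift}]
Let $N_k=k$ and $M_k=ak$.
Let $\psi_k$ place a point of $([0,1]^a)^k$ in the coordinates $0,\dots,k-1$ and fill the others with zero.
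In the product case, pair this with any chosen point of the second system.
Then \eqref{eq: cubes} holds, and Theorem \ref{thm: main} applies with $s=a$.
\end{proof}

\section{Construction of a minimal subsystem}\label{sec: minimal}

As in \cite[\S5]{ST}, we use the construction of Lindenstrauss and Weiss \cite[Proposition 3.5]{LW}.
We include the details for completeness.

\begin{proof}[Proof of Corollary \ref{cor: minimal}]
We define words $w_k$ in the alphabet $[0,1]^a\cup\{*\}$, starting from $w_1=*$.
Let $N_k$ be the length of $w_k$ and $\theta_k$ its proportion of stars.
A \textbf{$k$-block} is a word obtained from $w_k$ by replacing each star with a point of $[0,1]^a$.
In the $\ell^\infty$-metric, the set $K_k$ of $k$-blocks is isometric to $[0,1]^{M_k}$, where $M_k=a\theta_kN_k$.

Suppose $w_k$ is given, with $a\theta_k>s$.
Let $v_k$ be the concatenation of all words in a finite $(1/k)$-dense subset of $K_k\times K_k$.
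Set $w_{k+1}=w_k^{p_k}v_k^{q_k}$, where the powers denote repetition and $p_k,q_k\ge1$.
The possible values of $\theta_{k+1}$ are dense in $(0,\theta_k)$, so we can arrange $s<a\theta_{k+1}<s+1/k$.
Thus $N_k\to\infty$ and $M_k/N_k\to s$.
Let $X$ consist of the sequences that, for every $k$, can be cut into $k$-blocks.
It is closed and shift-invariant.

\smallskip\noindent\textit{Cubes.}
The word $v_{j+1}$ ends with $v_j$, so these words determine a left-infinite word.
A $j$-block $x$ is a prefix of the $(j+1)$-block $x^{p_j}v_j^{q_j}$.
Iterating this extends each $x\in K_k$ to a right-infinite word that depends continuously on $x$.
Join the two halves so that $x$ occupies the coordinates $0,\dots,N_k-1$.
For every $j$, both halves are concatenations of $j$-blocks.
We obtain a continuous map $\psi_k:K_k\to X$ satisfying \eqref{eq: cubes}.
Theorem \ref{thm: main} now gives $\mdim(X,\sigma)\ge s$ and the asserted bound for $f$.

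\smallskip\noindent\textit{Minimality.}
Let $x,x'\in X$ and $l\in\mathbb{N}$, and take any $k$ with $N_k>2l$.
The restriction of $x$ to $[-l,l]$ lies within two consecutive $k$-blocks, and $x'$ contains $v_k$.
So some shift of $x'$ is within $1/k$ of $x$ on $[-l,l]$.
Hence every orbit is dense.

\smallskip\noindent\textit{Upper bound.}
Let $0<\varepsilon<1$, and take $l$ with $\sum_{|i|>l}2^{-|i|}<\varepsilon/2$.
A set of sequences that differ by at most $\varepsilon/6$ on $[-l,N+l)$ has $D_N$-diameter less than $\varepsilon$.
On this interval, a point of $X$ is determined by one of $N_k$ cutting positions and at most $\theta_k(N+2l+2N_k)$ letters.
Therefore
\[ \#(X,D_N,\varepsilon)\le N_k\,(7/\varepsilon)^{a\theta_k(N+2l+2N_k)}. \]
So $\umdimm(X,\sigma,D)\le a\theta_k$ for all $k$, and hence $\umdimm(X,\sigma,D)\le s$.
Mean dimension never exceeds lower metric mean dimension \cite[Theorem 4.2]{LW}, so all three dimensions equal $s$.
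\end{proof}

\end{document}
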